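\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HD}{\mathcal{H}(\mathbb{D})}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\VMOA}{\mathrm{VMOA}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Sharp coefficient conditions]{Sharp coefficient conditions for slowly growing solutions of ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when all solutions of $f''+Af=0$, where $A$ is analytic in the unit disc $\D$,
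are Bloch functions. Let $G''=-A$ and $P''=-A-(G')^2$, with zero initial values.
In every Banach space of coefficients that is invariant under rotations and reflections,
the coefficients with this property and the coefficients satisfying
\begin{equation}
\sup_{z\in\D}\, |A(z)|(1-|z|^2)^2\, e^{\Real P(z)}<\infty \tag{$\star$}
\end{equation}
are shown to form two sets which have the same interior and differ by a meagre set.
Thus one explicit condition decides which norm conditions of this kind answer a 1997 problem of Danikas,
and with which constants. The corresponding result is proved for $H^\infty$, $\BMOA$, $\VMOA$
and the little Bloch space. For a single equation, we give a necessary and sufficient condition
whenever $|A(z)|(1-|z|^2)^2$ decays like a negative power of $\log(e/(1-|z|))$, and show that
no criterion of bounded degree in $A$ exists in general.
\end{abstract}

\maketitle


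\section{Introduction}

Let $\HD$ be the space of analytic functions in the unit disc $\D$. This paper is about
those $A\in\HD$ for which every solution of
\begin{equation}\label{eq:de}
f''+Af=0
\end{equation}
lies in one of the spaces $H^\infty$, $\B$ (Bloch), $\B_0$ (little Bloch), $\BMOA$ or $\VMOA$.
The model question was raised by N.~Danikas in 1997, see \cite{G:2018}:
\begin{enumerate}
\item[(Q)] What is a sharp condition on $A$ under which \eqref{eq:de} has only Bloch solutions?
\end{enumerate}

Write $L(z)=\log(e/(1-|z|))$. For $\beta\geq 0$, let $\LL^\beta$ be the space of $A\in\HD$ with
\begin{equation*}
\nm{A}_{\LL^\beta}=\sup_{z\in\D}\,|A(z)|(1-|z|^2)^2L(z)^\beta<\infty .
\end{equation*}
Following Pommerenke's work on $H^2$ solutions \cite{P:1982}, most answers to (Q) require
that some norm of $A$ is small. Huusko, Korhonen and Reijonen \cite{HKR:2016} found the best
constant for a norm of $\LL^1$-type. Gr\"ohn, Huusko and R\"atty\"a \cite{GHR:2018} obtained
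further conditions for $\B$, as well as conditions for $H^\infty$, $\BMOA$ and $\VMOA$.
Gr\"ohn \cite{G:2018} sharpened the result of \cite{HKR:2016}. He also showed that conditions
which imply $A\in\LL^1$ overlook Bloch solutions with infinitely many zeros or with unbounded
characteristic, and concluded that the natural answer to (Q) was still missing.
The later papers \cite{G:conv,G:fact} treat converse estimates and factorization of solutions.

Instead of proposing one more norm, we treat all norms which share the symmetries of the problem.
The main result, Theorem~\ref{thm:main}, shows that a condition $\nm{A}<R$ of this kind places
all solutions in $\B$ if and only if it implies $(\star)$. Both possibilities singled out
in \cite{G:2018} are reached by our sufficient conditions.
For a single coefficient, $(\star)$ is not always decisive. Theorems~\ref{thm:exact}
and~\ref{thm:wild} show what replaces it in the spaces $\LL^\beta$, $\beta>0$,
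and why no formula of this type can be decisive for all coefficients.


\section{Results}

The notation $a\lesssim b$ means $a\leq Cb$ for a constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$.
We write $M_\infty(r,f)=\max_{|z|=r}|f(z)|$ and $\varphi_a(z)=(a-z)/(1-\overline{a}z)$.
The area measure $m$ is normalized by $m(\D)=1$.


\subsection{Growth of solutions}

For $A\in\HD$, define $G_A$ by $G_A''=-A$ and $G_A(0)=G_A'(0)=0$, and set
\begin{equation*}
P_A(z)=G_A(z)-\int_0^z G_A'(\zeta)^2(z-\zeta)\,d\zeta,
\qquad
Q_A(z)=\int_0^z |G_A'(\zeta)|^2\,|z-\zeta|\,|d\zeta|,
\end{equation*}
where the integrals are taken along the segment $[0,z]$. Note that $|P_A-G_A|\leq Q_A$,
that $Q_A$ increases along radii, and that $A\mapsto Q_A(z)^{1/2}$ is a seminorm.
The function $e^{P_A}$ is known in wave propagation as the second Rytov approximation.

\begin{theorem}\label{thm:growth}
If $A\in\HD$ and $f$ is a solution of \eqref{eq:de}, then
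\begin{equation*}
|f(z)|\leq \big(|f(0)|+\sqrt{e}\,|zf'(0)|\big)\exp\big(\Real G_A(z)+Q_A(z)\big),\quad z\in\D.
\end{equation*}
\end{theorem}

The usual estimate \cite[Theorem~4.2]{H:2000} depends only on $|A|$, whereas
Theorem~\ref{thm:growth} retains the sign and the oscillation of $A$.
Since $f\in\B$ if and only if $f''\in\LL^0$, all solutions of \eqref{eq:de} are in $\B$ provided that
\begin{equation}\label{eq:suff}
\sup_{z\in\D}\,|A(z)|(1-|z|^2)^2\exp\big(\Real G_A(z)+Q_A(z)\big)<\infty .
\end{equation}
This condition admits solutions with infinitely many zeros, see Example~\ref{ex:hille}.


\subsection{The sharp condition}

For $A\in\HD$ and $z\in\D$, let
\begin{align*}
\kappa_{\B}(A,z)&=|A(z)|(1-|z|^2)^2,\\
\kappa_{\BMOA}(A,z)&=\left(\int_\D|A(\zeta)|^2(1-|\zeta|^2)^2(1-|\varphi_z(\zeta)|^2)\,dm(\zeta)\right)^{1/2}.
\end{align*}
If $X$ is $\B$ or $\BMOA$, then $X_0$ stands for $\B_0$ or $\VMOA$, respectively.
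It is standard that $f\in X$ if and only if $\kappa_X(f'',z)$ is bounded, with
$\nm{f-f(0)}_X\asymp|f'(0)|+\sup_z\kappa_X(f'',z)$, and that $f\in X_0$ if and only if
$\kappa_X(f'',z)\to0$ as $|z|\to1^-$; see \cite{R:2003,Z:2007}.

Let $\Sol(X)$ be the set of $A\in\HD$ for which all solutions of \eqref{eq:de} belong to $X$.
We compare it to the explicit set $\Con(X)$ given by
\begin{align*}
\Con(X)&=\big\{A: \kappa_X(A,z)\,|e^{P_A(z)}| \text{ is bounded in } \D\big\},\\
\Con(X_0)&=\big\{A: \kappa_X(A,z)\,|e^{P_A(z)}|\to0 \text{ as } |z|\to1^-\big\}
\end{align*}
for $X\in\{\B,\BMOA\}$, and by $\Con(H^\infty)=\{A: e^{P_A}\in H^\infty\}$.

A complex Banach space $Y\neq\{0\}$, continuously contained in $\HD$, is called \emph{symmetric} if
\begin{equation*}
R_wA(z)=w^2A(wz),\quad |w|=1,\qquad\text{and}\qquad A^*(z)=\overline{A(\overline{z})}
\end{equation*}
define isometries of $Y$. These operations preserve each $\Sol(X)$. Examples of symmetric spaces
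are $\LL^\beta$ and the spaces defined by the integral conditions in
\cite[Theorem~8]{G:2018} and \cite[Theorem~3]{GHR:2018}.
The norm is not required to depend on $|A|$ only.

\begin{theorem}\label{thm:main}
Let $X$ be one of $H^\infty$, $\B$, $\B_0$, $\BMOA$, $\VMOA$, and let $Y$ be a symmetric space.
Then $\Sol(X)\cap Y$ and $\Con(X)\cap Y$ have the same interior in $Y$, and each of them
differs from this interior by a meagre set.

In particular, for any $0<R\leq\infty$, the condition $\nm{A}_Y<R$ places all solutions
of \eqref{eq:de} in $X$ if and only if it implies $A\in\Con(X)$.
\end{theorem}

The common interior can be written down. For $X\in\{\B,\BMOA\}$ and $0<r<1$, define
\begin{equation*}
\alpha(r)=\sup_{\nm{A}_Y\leq1}\kappa_X(A,r)\in(0,\infty],
\qquad
\omega(r)=\log\left(e+\frac{1}{\alpha(r)}\right).
\end{equation*}

\begin{theorem}\label{thm:structure}
Let $X\in\{\B,\BMOA\}$, and let $Y$ be a symmetric space. The following are equivalent:
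\begin{enumerate}
\item[\rm (i)] $\Sol(X)\cap Y$ is not meagre in $Y$;
\item[\rm (ii)] $A\in\Sol(X)$ whenever $\nm{A}_Y$ is sufficiently small;
\item[\rm (iii)] $\alpha$ is bounded, and $|G_A(z)|+Q_A(z)\lesssim\omega(|z|)$ for $\nm{A}_Y\leq1$ and $0<|z|<1$.
\end{enumerate}
If these conditions hold, then the interior of $\Sol(X)\cap Y$ is
\begin{equation*}
U=\Big\{A\in Y:\ \sup_{0<|z|<1}\big(\Real P_A(z)-\theta\,\omega(|z|)\big)<\infty \text{ for some } \theta<1\Big\}.
\end{equation*}
If, in addition, $G_A\in X_0$ for all $A\in Y$, then $U$ is also the interior of $\Sol(X_0)\cap Y$.
In all other cases $\Sol(X_0)\cap Y$ is meagre.
\end{theorem}

This gives a complete list of the spaces with property (ii). For any function $\nu:(0,1)\to[1,\infty)$,
let $Y_\nu$ be the space defined by the norm
\begin{equation}\label{eq:Ynu}
\sup_{0<|z|<1}\left(\kappa_X(A,z)\,e^{\nu(|z|)}+\frac{|G_A(z)|}{\nu(|z|)}+\Big(\frac{Q_A(z)}{\nu(|z|)}\Big)^{1/2}\right).
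\end{equation}
Unless trivial, $Y_\nu$ is symmetric and satisfies (iii), because its function $\omega$ is at least $\nu$.
Conversely, (iii) implies $Y\subset Y_\omega$. Hence (ii) holds if and only if $Y$ is contained in some $Y_\nu$.


\subsection{Bounded solutions and the converse problem}

For $H^\infty$ there is a single largest space, much as $\B$ is the largest M\"obius invariant space in
the theorem of Rubel and Timoney \cite{RT:1979}. Let $Y_\infty$ be the symmetric space with norm
\begin{equation*}
\nm{G_A}_{H^\infty}+\sup_{|\xi|=1}\left(\int_0^1|G_A'(r\xi)|^2(1-r)\,dr\right)^{1/2}.
\end{equation*}
The second term equals $\sup_\D Q_A^{1/2}$.

\begin{theorem}\label{thm:bounded}
If $A\in Y_\infty$, then all solutions of \eqref{eq:de} are bounded. Conversely, if $Y$ is symmetric and
$\Sol(H^\infty)\cap Y$ is not meagre in $Y$, then $Y\subset Y_\infty$.
\end{theorem}

Smallness of a symmetric norm is therefore never needed for bounded solutions. For example, consider the space of
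those $A$ for which $f\mapsto\int_0^z\int_0^\zeta Af$ is bounded on $H^\infty$, equipped with the operator norm.
Its open unit ball lies in $\Sol(H^\infty)$ by the Neumann series; compare to \cite[Theorem~2]{GHR:2018}.
By Theorem~\ref{thm:bounded}, so does the whole space.

It was asked in \cite{G:2018} whether $\Sol(\B)\subset\LL^0$, and a counterexample was given in
\cite[Theorem~1]{G:conv}. Theorem~\ref{thm:structure} shows that such examples are exceptional.
In every symmetric space $Y$, the set $(\Sol(\B)\cap Y)\setminus\LL^0$ is meagre, and so is the set of
$A\in\Sol(\BMOA)\cap Y$ for which $|A(z)|^2(1-|z|^2)^3\,dm(z)$ is not a Carleson measure.


\subsection{Individual equations}

Let $G_1=G_A$, and define $G_k$ for $k\geq2$ by
\begin{equation*}
G_k''=-\sum_{j=1}^{k-1}G_j'G_{k-j}',\qquad G_k(0)=G_k'(0)=0.
\end{equation*}
Then $G_k$ is homogeneous of degree $k$ in $A$, and $P_A=G_1+G_2$. The next result adapts the
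asymptotic integration of Hartman and Wintner \cite{HW:1955} and Harris and Lutz \cite{HL:1977} to the disc.

\begin{theorem}\label{thm:exact}
Let $n\in\N$, and suppose that $A\in\HD$ satisfies
\begin{equation*}
\int_0^1\big(M_\infty(r,A)(1-r)^2\big)^{n+1}\frac{dr}{1-r}<\infty,
\end{equation*}
as is the case if $A\in\LL^\beta$ and $\beta>1/(n+1)$. Let $u=G_1+\dots+G_n$.
If $f_1,f_2$ are linearly independent solutions of \eqref{eq:de}, then $|f_1|+|f_2|\asymp|e^u|$ in $\D$.

Consequently, $A\in\Sol(H^\infty)$ if and only if $e^u\in H^\infty$. For $X\in\{\B,\BMOA\}$, we have
$A\in\Sol(X)$ if and only if $\kappa_X(Ae^u,z)$ is bounded, and $A\in\Sol(X_0)$ if and only if
it tends to zero as $|z|\to1^-$.
\end{theorem}

Without a rate of decay, the intersection of $\Sol(\B)$ with a complex line can have almost any shape.

\begin{theorem}\label{thm:wild}
Let $E\subset\C$ be a compact set with connected complement, and let $0\in E$. There exists
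$A\in\HD$, with $\kappa_\B(A,z)\to0$ as $|z|\to1^-$, such that $\lambda A\in\Sol(H^\infty)$ for $\lambda\in E$
and $\lambda A\notin\Sol(\B)$ for $\lambda\notin E$.
\end{theorem}

\begin{remark}
It follows that $\Sol(\B)$ is not described by any condition of the form
$\sup_z\kappa_\B(A,z)|\exp\Pi_z(A)|<\infty$, where $\lambda\mapsto\Pi_z(\lambda A)$ is a polynomial of degree
at most $n$ for all $A$ and $z$. Indeed, let $E$ consist of $0$ and the points $2+\zeta$ with $\zeta^{n+1}=1$.
Since $\Pi_z(2A)$ is the mean of the numbers $\Pi_z((2+\zeta)A)$, the condition would hold for $2A\notin\Sol(\B)$.
In particular, $\Sol(\B)\neq\Con(\B)$. \hfill$\diamond$
\end{remark}


\subsection{Two applications}

By \cite[Theorem~3]{G:2018}, an equation with small $\nm{A}_{\LL^0}$ may have one Bloch solution outside the
Nevanlinna class $\mathcal{N}$. One of the norms \eqref{eq:Ynu} detects equations for which this happens to every non-trivial solution.

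\begin{theorem}\label{thm:nev}
There are coefficients $A$, with $\nm{A}_{\LL^{1/2}}$ arbitrarily small, such that every non-trivial solution of
\eqref{eq:de} belongs to $\B\setminus\mathcal{N}$.
\end{theorem}

According to \cite[Theorem~3]{GHR:2018}, all solutions are in $\BMOA$ if
\begin{equation}\label{eq:lmoa}
\sup_{a\in\D}\left(\log\frac{e}{1-|a|}\right)^2\int_\D|A(z)|^2(1-|z|^2)^2(1-|\varphi_a(z)|^2)\,dm(z)
\end{equation}
is small enough. Theorem~\ref{thm:structure} leads to the best constant.

\begin{theorem}\label{thm:const}
If \eqref{eq:lmoa} is less than $16\log2-4$, then all solutions of \eqref{eq:de} belong to $\VMOA$.
Any larger constant admits equations with a solution outside $\B$.
\end{theorem}


\section{Proof of Theorem~\ref{thm:growth}}

We represent solutions as Fredholm determinants and apply Carleman's inequality \cite{C:1921}.
Such representations go back to Jost and Pais \cite{JP:1951}; see also \cite{GM:2003}.
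The following facts are in \cite[Chapters~1--3]{S:2005}. Let $K$ be a trace class operator on $L^2(0,1)$
with continuous kernel $k$ and eigenvalues $\mu_j$. Then $\sum_j\mu_j=\int_0^1k(s,s)\,ds$,
\begin{equation}\label{eq:fred}
\prod_j(1+\mu_j)=1+\sum_{n=1}^\infty\ \int_{0<s_1<\dots<s_n<1}\det\big(k(s_i,s_j)\big)\,ds_1\dotsm ds_n,
\end{equation}
and $\sum_j|\mu_j|^p\leq\nm{K}_p^p$ for $p\geq1$, where $\nm{\cdot}_p$ is the Schatten norm.

For a bounded measurable function $g$ on $[0,1]$, let $K_g$ be the operator with kernel $g(\min\{s,t\})$. Then
\begin{equation}\label{eq:norms}
\nm{K_g}_2^2=2\int_0^1|g(s)|^2(1-s)\,ds,\qquad \nm{K_g}\leq4\sup_{0<s<1}|g(s)|(1-s).
\end{equation}
The bound for the operator norm follows from Schur's test with the function $(1-s)^{-1/2}$.

\begin{lemma}\label{lem:det}
Let $g\in C^1[0,1]$, and let $y''=g'y$, $y(0)=1$, $y'(0)=g(0)$. Then $K_g$ is of trace class, and its eigenvalues satisfy
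\begin{equation*}
y(1)=\prod_j(1+\mu_j),\qquad \sum_j\mu_j=\int_0^1g(s)\,ds,\qquad \sum_j\mu_j^2=2\int_0^1g(s)^2(1-s)\,ds.
\end{equation*}
\end{lemma}

\begin{proof}
The operator $Vh(s)=\int_0^sh$ is Hilbert--Schmidt, and $K_g-Vg'V^*$ has rank at most one.
Hence $K_g$ is of trace class. The two sums are the traces of $K_g$ and $K_g^2$. Integration by parts gives
\begin{equation*}
y'(s)=g(s)+\int_0^s\big(g(s)-g(t)\big)y'(t)\,dt.
\end{equation*}
Iterating this Volterra equation and integrating over $[0,1]$, we obtain
\begin{equation*}
y(1)=1+\sum_{n=1}^\infty\ \int_{0<s_1<\dots<s_n<1}g(s_1)\prod_{j=2}^n\big(g(s_j)-g(s_{j-1})\big)\,ds_1\dotsm ds_n.
\end{equation*}
Subtraction of consecutive rows shows that the integrand is the determinant in \eqref{eq:fred}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Fix $z\in\D$, and let $g(s)=zG_A'(sz)$. Then $g(0)=0$, and the integrals of $g(s)$, $g(s)^2(1-s)$ and $|g(s)|^2(1-s)$
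over $[0,1]$ are $G_A(z)$, $G_A(z)-P_A(z)$ and $Q_A(z)$, respectively.
Let $y_1,y_2$ solve $y''=g'y$ with initial values $(1,0)$ and $(0,1)$ at the origin.
Since $s\mapsto f(sz)$ solves the same equation,
\begin{equation}\label{eq:rep}
f(z)=f(0)y_1(1)+zf'(0)y_2(1).
\end{equation}
Apply Lemma~\ref{lem:det} to $g+c$, where $c\in\C$, and use $|1+\mu|\leq\exp(\Real\mu+|\mu|^2/2)$.
With $b=1+2\int_0^1g(s)(1-s)\,ds$, this gives
\begin{align*}
|y_1(1)+cy_2(1)|&\leq\exp\left(\Real\int_0^1(g+c)\,ds+\int_0^1|g+c|^2(1-s)\,ds\right)\\
&=\exp\left(\Real G_A(z)+Q_A(z)+\frac{|c+b|^2-|b|^2}{2}\right).
\end{align*}
The choice $c=0$ gives the required bound for $y_1(1)$. Cauchy's estimate on the circle $|c+b|=1$ gives the one for $y_2(1)$.
\end{proof}

We also need the following refinement.

\begin{lemma}\label{lem:cubic}
Let $A\in\LL^0$. Suppose that $Q_A$ is bounded, or that $\kappa_\B(A,z)\to0$ as $|z|\to1^-$.
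For every $\varepsilon>0$ there is a constant $C$ such that
\begin{equation*}
|f(z)|\leq C\big(|f(0)|+|f'(0)|\big)\exp\big(\Real P_{\lambda A}(z)+\varepsilon Q_A(z)\big),\quad z\in\D,
\end{equation*}
whenever $|\lambda|\leq2$ and $f''+\lambda Af=0$.
\end{lemma}

\begin{proof}
If $Q_A$ is bounded, then this follows from Theorem~\ref{thm:growth}. In the other case, let $g$ be as above,
and apply Lemma~\ref{lem:det} to $h=\lambda g+c$ for $c\in\{0,1\}$. Since $|g(s)|(1-s)\leq\nm{A}_{\LL^0}$, we have
$\sum_j(\mu_j-\mu_j^2/2)=P_{\lambda A}(z)+O(1)$. There is an absolute constant $C_0$ such that
$|1+\mu|\leq\exp(\Real(\mu-\mu^2/2)+C_0|\mu|^3)$ for all $\mu\in\C$. Hence
\begin{equation*}
\prod_j|1+\mu_j|\lesssim\exp\big(\Real P_{\lambda A}(z)+C_0\nm{K_h}_3^3\big).
\end{equation*}
Given $\eta>0$, choose $r_0<1$ such that $|G_A'(\zeta)|(1-|\zeta|)\leq\eta$ for $|\zeta|\geq r_0$.
Let $g_1(s)=g(s)$ if $s|z|\geq r_0$, and $g_1(s)=0$ otherwise. Then $h-\lambda g_1$ is bounded independently of $z$, and
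\eqref{eq:norms} gives
\begin{equation*}
\nm{K_h}_3^3\leq4\nm{K_{h-\lambda g_1}}_2^3+32\nm{K_{g_1}}\,\nm{K_{g_1}}_2^2\leq C(A,\eta)+256\,\eta\,Q_A(z).
\end{equation*}
Take $\eta$ small, and use \eqref{eq:rep} for the coefficient $\lambda A$.
\end{proof}

\begin{example}\label{ex:hille}
Let $A(z)=c/(1-z^2)^2$ with $c>1$. This is Hille's equation \cite{H:1949}, which has a non-trivial solution with
infinitely many zeros. Here $G_A(z)=-\frac{c}{4}z\log\frac{1+z}{1-z}$. By evenness it suffices to consider $\Real z\geq0$.
For $\zeta\in[0,z]$ we have $|1-\zeta|\geq\max\{|z-\zeta|,|1-z|/2\}$, and therefore
\begin{equation*}
\Real G_A(z)+Q_A(z)\leq\left(\frac{c^2}{16}-\frac{c}{4}\right)\log\frac{1}{|1-z|}+O(1).
\end{equation*}
Thus \eqref{eq:suff} holds for $1<c\leq4$. \hfill$\diamond$
\end{example}


\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:structure} and~\ref{thm:bounded}}

The two symmetries have separate roles. Rotations move a uniform bound from an arbitrary ball of $Y$ to a ball
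centered at the origin. Reflections turn a bound for $P_A-G_A$ into a bound for $Q_A$, which then controls all terms of
higher degree by Lemma~\ref{lem:cubic}.

Fix a symmetric space $Y$ and $X\in\{\B,\BMOA\}$, and write $\kappa=\kappa_X$ and $\nm{\cdot}=\nm{\cdot}_Y$.
For each $z$, the quantity $\kappa(\cdot,z)$ is the $L^2$-seminorm of a positive measure on $\D$. Moreover,
\begin{equation}\label{eq:inv}
\kappa\big((A\circ\psi)(\psi')^2,z\big)=\kappa\big(A,\psi(z)\big)
\end{equation}
for all automorphisms $\psi$ of $\D$, and $\kappa_\B\lesssim\kappa_{\BMOA}$ by subharmonicity.
In particular, $\alpha(|z|)=\sup_{\nm{A}\leq1}\kappa(A,z)$.

Let $f_A$ be the solution of \eqref{eq:de} with $f_A(0)=1$ and $f_A'(0)=0$. We treat two cases at the same time:
\begin{equation*}
\text{(S)}\quad F_A=f_A,\quad T_z(A)=Af_A;
\qquad\qquad
\text{(C)}\quad F_A=e^{P_A},\quad T_z(A)=e^{P_A(z)}A.
\end{equation*}
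In both cases $F_A$ and $T_z(A)$ are elements of $\HD$ which depend continuously on $A\in\HD$, and analytically on
any parameter on which $A$ depends analytically. Also $F_0=1$ and $F_{R_wA}(z)=F_A(wz)$. Define
\begin{equation*}
\Phi_z(A)=\kappa\big(T_z(A),z\big),\qquad \Phi(A)=\sup_{z\in\D}\Phi_z(A).
\end{equation*}
Then $\Phi$ is finite on $\Sol(X)$ in case (S), and on $\Con(X)$ in case (C).
The sets $\{A\in Y:\Phi(A)\leq N\}$, $N\in\N$, are closed by Fatou's lemma.
Let $\Omega$ be the union of their interiors. The boundary of a closed set is nowhere dense, and so
\begin{equation}\label{eq:meagre}
\{A\in Y:\Phi(A)<\infty\}\setminus\Omega\quad\text{is meagre}.
\end{equation}

For $A,B\in\HD$ and $z\in\D$ we have
\begin{equation}\label{eq:mean}
\Phi_z(B)^2\leq\int_{|w|=1}\Phi_{wz}(A+R_{\overline{w}}B)^2\,\frac{|dw|}{2\pi},
\qquad
\kappa(B,z)^2\leq\int_{|w|=1}\Phi_z(wB)^2\,\frac{|dw|}{2\pi}.
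\end{equation}
To see this, note that the formula for $R_wA$ makes sense for $|w|\leq1$, is analytic in $w$, and gives $R_0A=0$.
The first inequality is the sub-mean value property of $w\mapsto T_z(R_wA+B)$, combined with the identity
$\Phi_z(R_wA+B)=\Phi_{wz}(A+R_{\overline{w}}B)$ for $|w|=1$. The second is the same property of
$w\mapsto T_z(wB)/w$, whose value at the origin is $B$.

\begin{lemma}\label{lem:omega}
If $\Omega\neq\emptyset$, then $0\in\Omega$ and $\alpha$ is bounded. Moreover, each point of $\Omega$ has a neighborhood in which
$|F_A(z)|\lesssim e^{\omega(|z|)}$, uniformly in $A$ and $0<|z|<1$.
\end{lemma}

\begin{proof}
Suppose that $\Phi\leq N$ in the ball of radius $2\rho$ centered at $A_0$. The first inequality in \eqref{eq:mean}
gives $\Phi(B)\leq N$ for $\nm{B}<2\rho$, and the second then gives $\alpha\leq N/(2\rho)$.

We claim that, for some constant $N'$,
\begin{equation}\label{eq:prod}
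\kappa(A,z)|F_A(z)|\leq N',\quad z\in\D,\quad \nm{A-A_0}<2\rho.
\end{equation}
The left-hand side equals $\Phi_z(A)$, except in case (S) for $X=\BMOA$. In that case it is at most
$\Phi_z(A)+\kappa(A(f_A-f_A(z)),z)$. Let $\widetilde{A}=(A\circ\varphi_z)(\varphi_z')^2$. Since $\alpha$ is bounded,
\eqref{eq:inv} shows that $|\widetilde{A}(\zeta)|^2(1-|\zeta|^2)^3\,dm(\zeta)$ is a Carleson measure with constant $\lesssim\nm{A}^2$.
By Carleson's embedding theorem \cite{Ga:2007},
\begin{align*}
\kappa\big(A(f_A-f_A(z)),z\big)^2&=\int_\D|f_A(\varphi_z(\zeta))-f_A(z)|^2\,|\widetilde{A}(\zeta)|^2(1-|\zeta|^2)^3\,dm(\zeta)\\
&\lesssim\nm{A}^2\,\nm{f_A\circ\varphi_z-f_A(z)}_{H^2}^2\lesssim\nm{A}^2\,\Phi(A)^2.
\end{align*}
This proves \eqref{eq:prod}.

Now let $\nm{A-A_0}<\rho$ and $z\neq0$, and put $d=\rho\,\alpha(|z|)/4$. If $\kappa(A,z)\geq d$, then $|F_A(z)|\leq N'/d$.
Otherwise, choose $B$ with $\nm{B}\leq\rho$ and $\kappa(B,z)\geq2d$. For $|w|=1$ we have $\kappa(A+wB,z)\geq d$, and hence
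$|F_{A+wB}(z)|\leq N'/d$. By the maximum principle the same bound holds for $w=0$. Finally, $1/\alpha\leq e^\omega$.
\end{proof}

\begin{lemma}\label{lem:refl}
Let $Y$ be continuously contained in $\LL^0$, and let $\nu:(0,1)\to[1,\infty)$. Suppose that
$|F_A(z)|\lesssim e^{\nu(|z|)}$ uniformly for $A$ in a neighborhood of $0$. Then
$|G_A(z)|+Q_A(z)\lesssim\nu(|z|)$ for $\nm{A}\leq1$.
\end{lemma}

\begin{proof}
If $\nm{A}_{\LL^0}<1/4$, then $f_A$ has no zeros. Indeed, if $f_A(z)=0$ and $y(s)=f_A(sz)$, then
integration by parts and Hardy's inequality give
\begin{equation*}
\int_0^1|y'|^2\,ds=\int_0^1z^2A(sz)|y|^2\,ds\leq\nm{A}_{\LL^0}\int_0^1\frac{|y|^2\,ds}{(1-s)^2}\leq4\nm{A}_{\LL^0}\int_0^1|y'|^2\,ds,
\end{equation*}
which is impossible. Therefore, if $\nm{A}$ is small, then in both cases
\begin{equation*}
\log F_{\lambda A}(z)=\lambda G_A(z)+\lambda^2\big(P_A(z)-G_A(z)\big)+O(\lambda^3)
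\end{equation*}
is analytic for $|\lambda|<1$. In case (S) the expansion follows from Lemma~\ref{lem:det}.
The real part of this function is $\lesssim\nu(|z|)$. By Carath\'eodory's coefficient inequality and homogeneity,
\begin{equation*}
|G_A(z)|+|P_A(z)-G_A(z)|\lesssim\nu(|z|),\quad \nm{A}\leq1.
\end{equation*}
Write $A=A_1+iA_2$, where $A_1=(A+A^*)/2$ and $A_2=(A-A^*)/(2i)$. These functions have norm at most one
and are real on $(0,1)$. Hence
\begin{equation*}
Q_A(r)=\sum_{j=1}^2Q_{A_j}(r)=\sum_{j=1}^2\big(G_{A_j}(r)-P_{A_j}(r)\big)\lesssim\nu(r),\quad 0<r<1.
\end{equation*}
Since $Q_A(wr)=Q_{R_wA}(r)$ for $|w|=1$, the assertion follows.
\end{proof}

Lemmas~\ref{lem:omega} and~\ref{lem:refl} show that, in either case, $\Omega\neq\emptyset$ implies
condition (iii) of Theorem~\ref{thm:structure}. We record two consequences of (iii).

First, Lemma~\ref{lem:cubic} applies to every $A\in Y$. This is clear if $\alpha(r)\to0$ as $r\to1^-$.
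Otherwise $\omega$ is bounded along a sequence $r_k\to1^-$, and then $Q_A$ is bounded, because it increases along radii.

Second, the function
\begin{equation*}
\Lambda(A)=\inf\Big\{\theta\geq0:\ \sup_{0<|z|<1}\big(\Real P_A(z)-\theta\,\omega(|z|)\big)<\infty\Big\}
\end{equation*}
is finite and continuous on $Y$, since
\begin{equation*}
|P_A-P_B|\leq|G_{A-B}|+Q_{A-B}^{1/2}Q_{A+B}^{1/2}\lesssim\nm{A-B}\big(1+\nm{A+B}\big)\,\omega.
\end{equation*}
Thus $U=\{\Lambda<1\}$ is open and contains $0$.

\begin{lemma}\label{lem:suff}
Assume {\rm (iii)}, and let $A\in U$. Then $A\in\Sol(X)\cap\Con(X)$. If also $G_A\in X_0$, then $A\in\Sol(X_0)\cap\Con(X_0)$.
\end{lemma}

\begin{proof}
Let $f$ solve \eqref{eq:de}. Since $e^\omega\lesssim1/\alpha$ and $Q_A\lesssim\omega$, Lemma~\ref{lem:cubic} provides $0<\theta<1$ such that
$|f(z)|+|e^{P_A(z)}|\lesssim\alpha(|z|)^{-\theta}$. Consequently,
\begin{equation*}
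\kappa(A,z)\big(|f(z)|+|e^{P_A(z)}|\big)\lesssim\kappa(A,z)^{1-\theta}.
\end{equation*}
This proves all assertions except those on solutions in $\BMOA$ and $\VMOA$.

Let $X=\BMOA$ and $d\mu(z)=|A(z)|^2(1-|z|^2)^3\,dm(z)$. Let $S(I)$ be the Carleson square over an arc $I$ of length $|I|<1$, and put
\begin{equation*}
\sigma(r)=|I|^{-1}\mu\big(\{z\in S(I):|z|\geq r\}\big),\quad 1-|I|\leq r<1.
\end{equation*}
The set in this formula is covered by at most $2|I|/(1-r)$ Carleson squares of side $1-r$, each of measure
$\lesssim(1-r)\alpha(r)^2$. Hence $\sigma(r)\lesssim\alpha(r)^2$, and
\begin{equation*}
\frac{1}{|I|}\int_{S(I)}|f|^2\,d\mu\lesssim-\int_{1-|I|}^1\sigma(r)^{-\theta}\,d\sigma(r)
=\frac{1}{1-\theta}\left(\frac{\mu(S(I))}{|I|}\right)^{1-\theta}.
\end{equation*}
So $|f''(z)|^2(1-|z|^2)^3\,dm(z)=|f|^2\,d\mu$ is a Carleson measure, and it is a vanishing Carleson measure if $\mu$ is.
\end{proof}

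\begin{lemma}\label{lem:nec}
Assume {\rm (iii)}, and let $A\in Y\setminus U$. Then $A\notin\Omega$, and $A$ is a limit of points at which $\Lambda>1$.
\end{lemma}

\begin{proof}
Choose $z_n\neq 0$ such that $\Real P_A(z_n)\geq(1-1/n)\omega_n+n$, where $\omega_n=\omega(|z_n|)$.
By (iii), $\omega_n\to\infty$. After passing to a subsequence, the quadratic polynomials
$\lambda\mapsto P_{\lambda A}(z_n)/\omega_n$ converge to a polynomial $p$ with $p(0)=0$ and $\Real p(1)\geq1$.
As $p$ is non-constant, every neighborhood of $1$ contains a closed disc $D$ on which $\Real p>1$.
For $\lambda\in D$ we have $\Lambda(\lambda A)>1$, which proves the second assertion.

The functions
\begin{equation*}
v_n(\lambda)=\frac{\log|F_{\lambda A}(z_n)|-\Real P_{\lambda A}(z_n)}{\omega_n}
\end{equation*}
are subharmonic in $\C$ and vanish at the origin. By Lemma~\ref{lem:cubic} and (iii), $v_n\leq o(1)$ uniformly
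for $|\lambda|\leq2$; in case (C) this is trivial. Suppose that $A\in\Omega$. If $D$ is close enough to $1$, then
Lemma~\ref{lem:omega} gives $v_n\leq1-\Real p+o(1)$ uniformly on $D$. The mean of $v_n$ over the disc $|\lambda|\leq2$ is then
negative for large $n$, which contradicts $v_n(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}, and of Theorem~\ref{thm:main} except for $H^\infty$]
If (iii) fails, then $\Omega=\emptyset$ in both cases. By \eqref{eq:meagre}, the sets $\Sol(X)\cap Y$ and $\Con(X)\cap Y$ are meagre,
and so are their subsets $\Sol(X_0)\cap Y$ and $\Con(X_0)\cap Y$. By Baire's theorem they have empty interior.

Assume (iii), and let $Z$ be $\Sol(X)\cap Y$ or $\Con(X)\cap Y$. Then $U\subset Z$ by Lemma~\ref{lem:suff}, and
$Z\setminus U$ is meagre by Lemma~\ref{lem:nec} and \eqref{eq:meagre}. If an open set $O\subset Z$ were not contained in $U$,
then $O\cap\{\Lambda>1\}$ would be a non-empty open subset of $Z\setminus U$, by Lemma~\ref{lem:nec}. This is impossible.
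Hence $U$ is the interior of $Z$, and (i) and (ii) hold.

If $G_A\in X_0$ for all $A\in Y$, then $\Sol(X_0)\cap Y$ and $\Con(X_0)\cap Y$ lie between $U$ and the corresponding set $Z$,
so the same conclusion holds for them. It remains to show that $G_B\in X_0$ for all $B\in Y$ if one of these two sets is not meagre.
In the corresponding case,
\begin{equation*}
\Omega_0=\big\{A\in\Omega:\Phi_z(A)\to0\text{ as }|z|\to1^-\big\}
\end{equation*}
is not meagre, by \eqref{eq:meagre}. If $\Phi(A+wB)\leq N$ for $|w|\leq1$, then Cauchy's estimates for $w\mapsto T_z(A+wB)$,
in the seminorm $\kappa(\cdot,z)$, give
\begin{equation*}
|\Phi_z(A+wB)-\Phi_z(A)|\leq\frac{N|w|}{1-|w|},\quad |w|<1.
\end{equation*}
Thus the functions $\Phi_z$ are equicontinuous on $\Omega$, and $\Omega_0$ is relatively closed in $\Omega$.
Being non-meagre, $\Omega_0$ contains a ball on which $\Phi$ is bounded. By dominated convergence, the inequalities \eqref{eq:mean}
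give first $\Phi_z(B)\to0$ and then $\kappa(B,z)\to0$ as $|z|\to1^-$, for all $B$ of small norm. Hence $G_B\in X_0$ for all $B\in Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}, and of Theorem~\ref{thm:main} for $H^\infty$]
Theorem~\ref{thm:growth} and $|P_A|\leq|G_A|+Q_A$ give $Y_\infty\subset\Sol(H^\infty)\cap\Con(H^\infty)$.
It therefore suffices to prove $Y\subset Y_\infty$ when $\Sol(H^\infty)\cap Y$ or $\Con(H^\infty)\cap Y$ is not meagre.

In the corresponding case, one of the closed sets $\{A\in Y:\nm{F_A}_{H^\infty}\leq N\}$ contains a ball, say with center $A_0$ and radius $\rho$.
The maximum principle for $w\mapsto F_{R_wA_0+B}(z)$ gives $|F_B(z)|\leq N$ for $\nm{B}<\rho$.
Cauchy's estimate for $\lambda\mapsto F_{\lambda B}(z)$ then gives $|G_B(z)|\leq N$, so $Y$ is continuously contained in $\LL^0$.
Now apply Lemma~\ref{lem:refl} with $\nu\equiv1$.
\end{proof}


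\section{Proofs of Theorems~\ref{thm:exact} and~\ref{thm:wild}}

Both proofs rest on a comparison with an approximate solution. In this section $1-r=e^{-t}$.

\begin{lemma}\label{lem:comp}
Let $A,u\in\HD$ and $W=u''+(u')^2+A$. Suppose that
\begin{equation*}
\lim_{r\to1^-}M_\infty(r,u')(1-r)=0,\qquad \int_0^1M_\infty(r,W)(1-r)\,dr<\infty.
\end{equation*}
Then $|f_1|+|f_2|\asymp|e^u|$ for any linearly independent solutions $f_1,f_2$ of \eqref{eq:de}.
\end{lemma}

\begin{proof}
Choose $r_0$ such that $M_\infty(r,u')(1-r)\leq1/4$ for $r\geq r_0$, and such that the integral over $(r_0,1)$ is at most $1/8$.
If $f$ solves \eqref{eq:de} and $|\xi|=1$, then $h(r)=(fe^{-u})(r\xi)$ satisfies $h''+2\xi u'h'+\xi^2Wh=0$.
Hence $v(r)=(1-r)|h'(r)|$ satisfies $v'\leq-|h'|/2+(1-r)|W||h|$ almost everywhere on $(r_0,1)$. Integration gives
\begin{equation*}
|h(r)-h(r_0)|\leq\int_{r_0}^r|h'(s)|\,ds\leq2|h'(r_0)|+\frac14\max_{[r_0,r]}|h|.
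\end{equation*}
It follows that $|h|\leq\frac43(|h(r_0)|+2|h'(r_0)|)$ on $[r_0,1)$, which proves the upper estimate.

The solution with $h(r_0)=1$ and $h'(r_0)=0$ satisfies $|h-1|\leq1/3$ on $[r_0,1)$. It is a linear combination of $f_1,f_2$ whose
coefficients are bounded independently of $\xi$. This proves the lower estimate for $|z|\geq r_0$.
For $|z|\leq r_0$ it holds because $f_1,f_2$ have no common zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $a(t)=M_\infty(r,A)(1-r)^2$ and $b_k(t)=M_\infty(r,G_k')(1-r)$. By assumption $a\in L^{n+1}(0,\infty)$. Integration along radii gives
\begin{equation*}
b_1(t)\leq\int_0^te^{s-t}a(s)\,ds,\qquad b_k(t)\leq\int_0^te^{s-t}\sum_{j=1}^{k-1}b_j(s)b_{k-j}(s)\,ds,\quad k\geq2.
\end{equation*}
For $1\leq p<\infty$, this convolution maps $L^p$ to bounded functions in $L^p$ which vanish at infinity.
By induction and H\"older's inequality, $b_k$ is bounded, tends to zero and belongs to $L^{(n+1)/k}$ for $1\leq k\leq n$. Now
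\begin{equation*}
u''+(u')^2+A=\sum_{j,k\leq n,\ j+k>n}G_j'G_k',
\end{equation*}
and $b_jb_k\in L^1$ whenever $j+k\geq n+1$. Hence Lemma~\ref{lem:comp} applies.
The remaining assertions follow from $|f_1''|+|f_2''|\asymp|Ae^u|$.
\end{proof}

\begin{remark}
In this notation the hypothesis of \cite[Theorem~1]{G:2018} is $a(t)\lesssim\exp(-\int_0^ta)$. It implies $a\in L^2$.
Since $|G_A(z)|\leq\int_0^ta$ for $|z|=r$, that result is contained in the case $n=1$ of Theorem~\ref{thm:exact}. \hfill$\diamond$
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Let
\begin{equation*}
\ell(x)=\log\frac{\sin\sqrt{x}}{\sqrt{x}}=\sum_{k=1}^\infty c_kx^k,\quad |x|<\pi^2.
\end{equation*}
The product formula for the sine shows that $c_k<0$ for all $k$.

\emph{Step 1.} Let $p(\lambda)=\sum_{k=1}^db_k\lambda^k$ and $i\in\N$. We claim that there is a finite list of numbers $w$, with $|w|\leq2^{-i}$,
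which has the following property. Every partial sum of $\sum_w\ell(\lambda w)$ is within $2^{-i}$ of $sp(\lambda)$ on $|\lambda|\leq i$,
for some $0\leq s\leq1$, and $s=1$ for the full sum.

Indeed, the sum of $\ell(\lambda w)$ over the $k$ roots of $w^k=b_k/(kc_kN)$ is $b_k\lambda^k/N+O(N^{-2})$ as $N\to\infty$.
List these roots for $k=1,\dotsc,d$, repeat the list $N$ times, and take $N$ large.

\emph{Step 2.} Choose closed discs $D_i\subset\C\setminus E$ such that each point of $\C\setminus E$ belongs to infinitely many of them.
By Runge's theorem there are polynomials $p_i$ with $p_i(0)=0$, $|p_i|\leq2^{-i}$ on $E$, and $\Real p_i\geq i$ on $D_i$.
Let the $i$th block consist of the list for $p_i$, the middle term $2^{-i}$, and the list for $-p_i$.
Writing the blocks one after another, we obtain a sequence $w_j\to0$.

Fix $\lambda\in\C$. Let $j_0$ be the first index of some block whose number is at least $|\lambda|$, and put
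$\Sigma_J=\sum_{j=j_0}^J\ell(\lambda w_j)$. The complete $i$th block contributes $O(2^{-i})$ to these sums.
Hence $\Sigma_J$ is bounded if $\lambda\in E$. If $\lambda\notin E$, then
\begin{equation}\label{eq:peak}
\Real\Sigma_J\geq i-O(1),\qquad w_J=2^{-i},\qquad J\geq i,
\end{equation}
for infinitely many $i$, where $J$ is the index of the middle term of the $i$th block.

\emph{Step 3.} Define
\begin{equation*}
\delta_j=e^{-j^2},\qquad \tau_j(z)=\frac{\delta_j}{1+\delta_j-z},\qquad A=\sum_{j=1}^\infty w_j(\tau_j')^2.
\end{equation*}
We have $|\tau_j|\leq1$ in $\D$, and $M_\infty(r,\tau_j')(1-r)\leq e^{-|t-j^2|}$. Thus $A\in\HD$ and $\kappa_\B(A,z)\to0$ as $|z|\to1^-$.

For $j\geq j_0$, let $u_j=\ell(\lambda w_j\tau_j^2)$, and let $u=\sum_{j\geq j_0}u_j$. The function $(c-z)\sin(k/(c-z))$ solves
$y''+k^2(c-z)^{-4}y=0$, and so $u_j''+(u_j')^2+\lambda w_j(\tau_j')^2=0$. Therefore
\begin{equation*}
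u''+(u')^2+\lambda A=\sum_{j,k\geq j_0,\ j\neq k}u_j'u_k'+\lambda\sum_{j<j_0}w_j(\tau_j')^2.
\end{equation*}
Here $M_\infty(r,u_j')(1-r)\lesssim|w_j|e^{-|t-j^2|}$, and $\sum_{j\neq k}\int_0^\infty e^{-|t-j^2|-|t-k^2|}\,dt<\infty$.
By Lemma~\ref{lem:comp}, linearly independent solutions of $f''+\lambda Af=0$ satisfy $|f_1|+|f_2|\asymp|e^u|$.

The estimates $|1-\tau_j(z)|\leq|1-z|/\delta_j$ and $|\tau_j(z)|\leq\delta_j/|1-z|$ give
\begin{equation*}
u(z)=\Sigma_J+O(1),\quad \delta_{J+1}<|1-z|\leq\delta_J,\quad J\geq j_0,
\end{equation*}
and $u$ is bounded in the rest of $\D$. Hence all solutions are bounded if $\lambda\in E$.
If $\lambda\notin E$, take $i$ large and $J$ as in \eqref{eq:peak}, and let $z=1-\delta_J$. Then
\begin{equation*}
|A(z)|(1-z)^2\geq\frac{2^{-i}}{16}-\sum_{j\neq J}e^{-2|J^2-j^2|}\gtrsim2^{-i}.
\end{equation*}
Therefore $(|f_1''(z)|+|f_2''(z)|)(1-z)^2\gtrsim(e/2)^i$, and $f_1,f_2$ are not both in $\B$.
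\end{proof}


\section{Proof of Theorem~\ref{thm:nev}}

We use polynomials of Rudin--Shapiro type with variable weights, a construction due to Fournier \cite{F:1974}.

\begin{proof}[Proof of Theorem~\ref{thm:nev}]
Let $p_1=0$ and $q_1=1$. For $k\geq2$, put $a_k=(k\log k)^{-1/2}<1$ and
\begin{equation*}
p_k=p_{k-1}+a_kz^{4^k}q_{k-1},\qquad q_k=q_{k-1}-a_kz^{-4^k}p_{k-1}.
\end{equation*}
The frequencies of $p_k$ lie in $[1,4^k]$, those of $q_k$ lie in $[-4^k,0]$, and in each formula the two terms are orthogonal on $\partial\D$. Hence
\begin{equation*}
|p_k|^2+|q_k|^2=\prod_{j=2}^k(1+a_j^2)\asymp\log k\quad\text{on }\partial\D,
\qquad
\nm{q_k}_{L^2}^2-\nm{p_k}_{L^2}^2=\prod_{j=2}^k(1-a_j^2)\leq1.
\end{equation*}
For large $k$ it follows that $\nm{p_k}_{L^\infty}\asymp\nm{\Real p_k}_{L^2}\asymp\sqrt{\log k}$. Therefore
\begin{equation}\label{eq:L1}
\nm{\Real p_k}_{L^1}\geq\nm{\Real p_k}_{L^2}^2/\nm{p_k}_{L^\infty}\gtrsim\sqrt{\log k}.
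\end{equation}

The polynomial $\Delta_k=p_k-p_{k-1}$ has frequencies in $[3\cdot4^{k-1},4^k]$, and $\nm{\Delta_k}_{H^\infty}\lesssim k^{-1/2}$.
By Bernstein's inequality and the Schwarz lemma,
\begin{equation*}
|\Delta_k^{(j)}(z)|\lesssim k^{-1/2}\,4^{jk}\,|z|^{4^k/2},\quad j=0,1,2.
\end{equation*}
Define $A$ by $G_A=\varepsilon\sum_{k\geq2}\Delta_k$. Summation gives $\nm{A}_{\LL^{1/2}}\lesssim\varepsilon$, and
\begin{equation}\label{eq:Gp}
G_A(r\xi)=\varepsilon p_k(\xi)+O(\varepsilon),\quad |\xi|=1,\quad 4^{-k-1}<1-r\leq4^{-k}.
\end{equation}
In particular, $|G_A'(z)|^2\lesssim\varepsilon^2(1-|z|)^{-2}L(z)^{-1}$. For $\nu=1+\frac12\log L$ we obtain
$|G_A|\lesssim\varepsilon\nu$ and $Q_A\lesssim\varepsilon^2\nu$. So the norm \eqref{eq:Ynu}, with $X=\B$, is $\lesssim\varepsilon$.
By Theorem~\ref{thm:structure}, $A\in\Sol(\B)$ when $\varepsilon$ is small.

The bound for $(P_A-G_A)''=-(G_A')^2$ gives $P_A-G_A\in H^2$, because $\int_0^1(1-r)^{-1}L(r)^{-2}\,dr<\infty$.
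By \eqref{eq:L1} and \eqref{eq:Gp}, the means of $|\Real P_A|$ over the circles $|z|=r$ are unbounded.
Since $P_A(0)=0$, so are the means of $\max\{\Real P_A,0\}$. Theorem~\ref{thm:exact} with $n=2$ now shows that some solution lies outside $\mathcal{N}$.

Finally, if $\nm{A}_{\LL^0}\leq1$, then the quotient of any two linearly independent solutions is univalent by Nehari's theorem \cite{N:1949},
and hence of bounded characteristic. So if one non-trivial solution were in $\mathcal{N}$, then all of them would be.
\end{proof}


\section{Proof of Theorem~\ref{thm:const}}

Let $\kappa=\kappa_{\BMOA}$ and $H(z)=(1-z^2)^{-2}$. The constant comes from the following computation.

\begin{lemma}\label{lem:H}
We have $\sup_{a\in\D}\kappa(H,a)=\kappa(H,0)=\kappa_0$, where $\kappa_0^2=\log2-1/4$.
\end{lemma}

\begin{proof}
Since $H(z)=\sum_{k\geq0}(k+1)z^{2k}$,
\begin{align*}
\kappa(H,0)^2&=\sum_{k=0}^\infty\frac{6(k+1)^2}{(2k+1)(2k+2)(2k+3)(2k+4)}\\
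&=\sum_{k=0}^\infty\left(\frac{1/4}{2k+1}+\frac{3/4}{2k+3}-\frac{1}{2k+4}\right)=\log2-\frac14.
\end{align*}
For the supremum we use polarization. Write $\kappa(H,a)^2=\int_\D hk_a\,d\tau$, where $d\tau=(1-|z|^2)^{-2}dm$,
$k_a=1-|\varphi_a|^2$ and $h=|H|^2(1-|z|^2)^4$. The function $k_a$ decreases with the hyperbolic distance to $a$,
and $h$ decreases with the hyperbolic distance to $(-1,1)$. By \eqref{eq:inv}, $\kappa(H,\cdot)$ is constant on $(-1,1)$.

Let $a\notin(-1,1)$, let $b$ be the hyperbolically nearest point of $(-1,1)$, and let $\sigma$ be the hyperbolic reflection which interchanges $a$ and $b$.
The half-plane $\Pi$ of points closer to $b$ than to $a$ contains $(-1,1)$. Hence $h\geq h\circ\sigma$ and $k_b\geq k_a$ in $\Pi$, and
\begin{equation*}
\kappa(H,b)^2-\kappa(H,a)^2=\int_\Pi(h-h\circ\sigma)(k_b-k_a)\,d\tau\geq0. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
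Let $Y$ be the symmetric space with norm $\nm{A}=\sup_aL(a)\kappa(A,a)$. Then \eqref{eq:lmoa} equals $\nm{A}^2$, and
$16\log2-4=(4\kappa_0)^2$. We have $\omega\geq\log L$, and $G_A\in\VMOA$ for all $A\in Y$.
Since $\nm{A}_{\LL^1}\lesssim\nm{A}$, the functions $Q_A$ are uniformly bounded for $\nm{A}\leq1$.
By Theorem~\ref{thm:structure}, the first assertion follows once we show that
\begin{equation}\label{eq:rate}
|G_A(z)|\leq\left(\frac{1}{4\kappa_0}+o(1)\right)\log L(z),\quad |z|\to1^-,
\end{equation}
uniformly for $\nm{A}\leq1$.

By rotation we may take $z=r=\tanh T$. For $x=\tanh t$, let $\psi_t(\zeta)=(\zeta+x)/(1+x\zeta)$ and $A_t=(A\circ\psi_t)(\psi_t')^2$.
The functions $A_t$ are bounded in $\LL^0$, and $(A_t)_s=A_{t+s}$. Also $\kappa(A_t,0)\leq1/L(x)\leq1/(2t)$ for $t>0$. Hence
\begin{equation*}
B^T=\frac{2}{\log T}\int_1^TA_t\,dt
\end{equation*}
satisfies $\kappa(B^T,0)\leq1$, and these functions form a normal family. Moreover,
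\begin{equation*}
-G_A(r)=\int_0^TA_t(0)\,\frac{r-x}{1-x^2}\,dt=\frac12\int_0^TA_t(0)\,dt+O(1)=\frac{\log T}{4}\,B^T(0)+O(1).
\end{equation*}
Let $B$ be a locally uniform limit of such functions $B^T$ as $T\to\infty$, where $A$ may depend on $T$.
For each fixed $s$ we have $(B^T)_s-B^T\to0$, and so $B_s=B$. Evaluation at the origin gives $B=B(0)H$.
By Fatou's lemma, $|B(0)|\kappa_0\leq1$. Since $\log T=\log L(r)+O(1)$, this proves \eqref{eq:rate}.

To prove sharpness, let $c>1$ and $M\geq1$, and define
\begin{equation*}
A(z)=-\frac{c}{(1-z)^2\,l(z)},\qquad l(z)=M+\log\frac{2}{1-z}.
\end{equation*}
Then $|A|\leq4c|H|/\Real l$ and $\Real l\geq M$. If $L(a)\leq M$, then $L(a)\kappa(A,a)\leq4c\kappa_0$ by Lemma~\ref{lem:H}.

Suppose that $L(a)>M$. Fix $0<\eta<1$, and let $\delta=(1-|a|)^\eta$. Where $|1-z|\leq\delta$, we have $\Real l(z)\geq\eta L(a)$.
This set therefore contributes at most $(4c\kappa_0/\eta)^2$ to $L(a)^2\kappa(A,a)^2$. The rest of $\D$ contributes
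\begin{equation*}
\lesssim L(a)^2\,\frac{1-|a|}{\delta}\int_\D\frac{dm(z)}{|1-\overline{a}z|^2}\lesssim(1-|a|)^{1-\eta}L(a)^3,
\end{equation*}
which tends to zero uniformly as $M\to\infty$. Since $\eta$ is arbitrary, $\limsup_{M\to\infty}\nm{A}\leq4c\kappa_0$.

On the other hand, $\kappa_\B(A,r)\asymp1/L(r)$ and $G_A(r)=(c+o(1))\log L(r)$ as $r\to1^-$.
Thus $\kappa_\B(Ae^{G_A},r)\to\infty$. As $A\in\LL^1$, Theorem~\ref{thm:exact} with $n=1$ shows that $A\notin\Sol(\B)$.
Taking $c$ close to $1$ completes the proof.
\end{proof}


\begin{thebibliography}{99}

\bibitem{C:1921} T.~Carleman, \emph{Zur Theorie der linearen Integralgleichungen}, Math. Z. \textbf{9} (1921), 196--217.

\bibitem{F:1974} J.~J.~F.~Fournier, \emph{An interpolation problem for coefficients of $H^\infty$ functions}, Proc. Amer. Math. Soc. \textbf{42} (1974), 402--408.

\bibitem{Ga:2007} J.~B.~Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, New York, 2007.

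\bibitem{GM:2003} F.~Gesztesy and K.~A.~Makarov, \emph{(Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited}, arXiv:math/0312267.

\bibitem{G:2018} J.~Gr\"ohn, \emph{Slowly growing solutions of ODEs revisited}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018); arXiv:1707.09760.

\bibitem{G:conv} J.~Gr\"ohn, \emph{Converse growth estimates for ODEs with slowly growing solutions}, arXiv:1811.08736.

\bibitem{G:fact} J.~Gr\"ohn, \emph{Factorization of solutions of linear differential equations}, arXiv:2501.09508.

\bibitem{GHR:2018} J.~Gr\"ohn, J.-M.~Huusko and J.~R\"atty\"a, \emph{Linear differential equations with slowly growing solutions}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7201--7227. Theorem numbers refer to arXiv:1609.01852.

\bibitem{HL:1977} W.~A.~Harris and D.~A.~Lutz, \emph{A unified theory of asymptotic integration}, J. Math. Anal. Appl. \textbf{57} (1977), 571--586.

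\bibitem{HW:1955} P.~Hartman and A.~Wintner, \emph{Asymptotic integrations of linear differential equations}, Amer. J. Math. \textbf{77} (1955), 45--86.

\bibitem{H:2000} J.~Heittokangas, \emph{On complex differential equations in the unit disc}, Ann. Acad. Sci. Fenn. Math. Diss. \textbf{122} (2000).

\bibitem{H:1949} E.~Hille, \emph{Remarks on a paper by Zeev Nehari}, Bull. Amer. Math. Soc. \textbf{55} (1949), 552--553.

\bibitem{HKR:2016} J.-M.~Huusko, T.~Korhonen and A.~Reijonen, \emph{Linear differential equations with solutions in the growth space $H^\infty_\omega$}, Ann. Acad. Sci. Fenn. Math. \textbf{41} (2016), 399--416.

\bibitem{JP:1951} R.~Jost and A.~Pais, \emph{On the scattering of a particle by a static potential}, Phys. Rev. \textbf{82} (1951), 840--851.

\bibitem{N:1949} Z.~Nehari, \emph{The Schwarzian derivative and schlicht functions}, Bull. Amer. Math. Soc. \textbf{55} (1949), 545--551.

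\bibitem{P:1982} Ch.~Pommerenke, \emph{On the mean growth of the solutions of complex linear differential equations in the disk}, Complex Variables Theory Appl. \textbf{1} (1982), 23--38.

\bibitem{R:2003} J.~R\"atty\"a, \emph{$n$-th derivative characterisations, mean growth of derivatives and $F(p,q,s)$}, Bull. Austral. Math. Soc. \textbf{68} (2003), 405--421.

\bibitem{RT:1979} L.~A.~Rubel and R.~M.~Timoney, \emph{An extremal property of the Bloch space}, Proc. Amer. Math. Soc. \textbf{75} (1979), 45--49.

\bibitem{S:2005} B.~Simon, \emph{Trace Ideals and Their Applications}, second edition, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Z:2007} K.~Zhu, \emph{Operator Theory in Function Spaces}, second edition, Amer. Math. Soc., Providence, RI, 2007.

\end{thebibliography}

\end{document}
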